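\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}
\title{A Proof of the Smoluchowski Equation for a Class of Quantum Adiabatic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the diffusion equation for the energy of a slowly driven, isolated quantum system from the von Neumann equation, with no coarse-graining, noise or Markov assumption. The systems are Gaussian random matrices and the interacting double-scaled SYK model, in the limit of infinite size. For every initial state and every bounded smooth protocol, the energy distribution converges to the solution of the Smoluchowski equation, with an explicit coefficient. Under sustained driving the convergence is uniform over all times. Successive energy measurements converge to a Markov diffusion. The additional quantum term proposed by Jain does not occur.
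\end{abstract}
\newpage

A chaotic system that is driven slowly explores its energy shell much faster than the shell is deformed. The number of states below its energy is then nearly conserved, and the small violations of this law add up to a diffusion. For a classical Hamiltonian $H(\epsilon t)$, the work of Ott, Wilkinson and Jarzynski \cite{ott,w90,cj} leads to the Smoluchowski equation for the energy distribution $\eta(E,t)$,
\begin{equation}\label{smol}
\partial_t\eta=-\epsilon\,\partial_E(u\eta)+\frac{\epsilon^2}{2}\,\partial_E\Big[G_2\Sigma\,\partial_E\frac{\eta}{\Sigma}\Big].
\end{equation}
Here $\Sigma$ is the density of states, $s=\epsilon t$ is the slow time, $u$ is the microcanonical mean of $\partial_sH$, and $G_2$ is the integral over all times of the autocorrelation function of $\partial_sH-u$. Jain \cite{jain} applied a multiple time-scale expansion to the von Neumann equation. After a coarse-graining that he describes as ad hoc, he obtained in his Eq.~(47)
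\begin{equation}\label{jain}
\partial_t\eta=-\epsilon\,\partial_E(u\eta)+\epsilon^2\partial_E\Big[G_2\Sigma\,\partial_E\frac{\eta}{\Sigma}\Big]+\frac{\epsilon^2}{2}\,\Sigma\,(\partial_EG_2)\,\partial_E\frac{\eta}{\Sigma}.
\end{equation}
That expansion is formal, and it is built for times of order $\epsilon^{-1}$. The second-order terms need a time $\epsilon^{-2}$ to change $\eta$ by a finite amount.

The question matters for the damping of nuclear collective motion, for driven quantum dots and for the heating of isolated many-body systems. In each case the drive is smooth and deterministic, and often periodic. The system then meets the same Hamiltonians some $\epsilon^{-1}$ times before its energy has diffused. The basic difficulty is to show that the amplitudes produced in different cycles do not interfere, although nothing in the dynamics erases their phases.

Quantum energy diffusion has a long history. Wilkinson \cite{w88} computed the diffusion constant for random matrices, and the range of validity of the Kubo formula was examined in \cite{bdk,cohen}. Skvortsov \cite{skv} obtained a diffusion equation as the saddle point of a sigma model. Interference corrections to it, which vanish with the level spacing, were computed perturbatively in \cite{skv,bsk}. For many-body systems the equation has been obtained from a master equation for uncorrelated cycles \cite{bunin}, and heating of the Sachdev--Ye--Kitaev (SYK) model was studied in \cite{kk}. None of these arguments is a proof. There are diffusion limit theorems for classical slow--fast systems \cite{dolg}, and for the position of a quantum particle in a weak random potential \cite{esy} or under noise \cite{ks}. We know of no proof of \eqref{smol} for an isolated quantum system under smooth deterministic driving. We give one here, for a class that includes interacting fermions.

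We set $\hbar=1$ and consider
\begin{equation}\label{ham}
H(s)=V_0+\sum_{j=1}^d\lambda_j(s)V_j,\qquad s=\epsilon t .
\end{equation}
The protocol $\lambda:[0,\infty)\to\mathbb R^d$ is $C^2$, with $\lambda,\lambda',\lambda''$ bounded, and is otherwise arbitrary. The $V_j$ are drawn once, independently, from one of two ensembles labelled by $q\in[0,1)$. For $q=0$ they are $N\times N$ GOE or GUE matrices with limiting spectrum $[-2,2]$. For $0<q<1$ they are SYK Hamiltonians $i^{p/2}\sum_{i_1<\dots<i_p} J_{i_1\dots i_p}\gamma_{i_1}\cdots\gamma_{i_p}$ of $N$ Majorana fermions with $\gamma_i^2=1$. The couplings are centred Gaussians of variance $(1-q)/\binom Np$, $p$ is even, and $e^{-2p^2/N}\to q$.

As $N\to\infty$, both ensembles become $q$-Gaussian operators \cite{es,berk,ps}. We work in this limit, where no randomness is left, and return to finite $N$ in Appendix D. The Hilbert space is the completion of $\mathbb C\Omega\oplus\bigoplus_{n\ge1}(\mathbb C^{d+1})^{\otimes n}$ in the scalar product that weights each permutation of the factors by $q$ to the number of its inversions. It is antilinear in the first argument. We write $\hat n$ for the number of factors, and $0^0=1$. For $k\in\mathbb R^{d+1}$, the operator $a^*(k)\xi=\sqrt{1-q}\;k\otimes\xi$ has the adjoint
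\begin{equation}\label{ann}
a(k)\,k_1\otimes\dots\otimes k_n=\sqrt{1-q}\sum_{i=1}^nq^{i-1}(k\cdot k_i)\,k_1\otimes\cdots\widehat{k_i}\cdots\otimes k_n ,
\end{equation}
and
\begin{equation}\label{ccr}
a(k_1)a^*(k_2)-q\,a^*(k_2)a(k_1)=(1-q)\,k_1\cdot k_2,\qquad \|a(k)\|\le|k| .
\end{equation}
Put $X(k)=a(k)+a^*(k)$. Then $V_j=X(\mathbf e_j)$, where $\mathbf e_0,\dots,\mathbf e_d$ is the standard basis.

We use the following facts from \cite{bks} (Theorem 1.10, Propositions 2.3 and 2.9, Corollary 2.8), rescaled to our normalization. The functional $\tr x=\langle\Omega,x\Omega\rangle$ is a trace on the von Neumann algebra $\cM$ generated by the $V_j$. The vectors $x\Omega$, with $x$ a polynomial in the $V_j$, are dense. For a unit vector $h$, the spectrum of $X(h)$ is $[-2,2]$. Write
\[
E=2\cos\theta,\quad z=e^{-i\theta},\quad 0\le\theta\le\pi,\qquad (y;q)_\infty=\prod_{l\ge0}(1-q^ly).
\]
The density of states of $X(h)$ is
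\begin{equation}\label{dos}
\Sigma_q(E)=\frac{(q;q)_\infty\,|(z^2;q)_\infty|^2}{4\pi\sin\theta}.
\end{equation}
Its orthonormal polynomials $\varphi_n$ are the normalized $q$-Hermite polynomials, and $\varphi_n(X(h))\Omega$ is a multiple of $h^{\otimes n}$. The $q$-Mehler formula for $\cK(E,E')=\sum_nq^n\varphi_n(E)\varphi_n(E')$ gives $\cK(E,E)=(q^2;q)_\infty/|(q;q)_\infty(qz^2;q)_\infty|^2$, that is,
\begin{equation}\label{mehler}
2\pi(1-q)\,\Sigma_q(E)\,\cK(E,E)=\sqrt{4-E^2}=:v(E).
\end{equation}
Finally, for $|\alpha|<1$ let $\cE_\alpha(y)=1/(\alpha y;q)_\infty=\sum_n(\alpha y)^n/\prod_{j=1}^n(1-q^j)$. The generating function of the normal-ordering formula for the $q$-Hermite polynomials is
\begin{equation}\label{wick}
\cE_\alpha(a^*(h))\,\cE_\alpha(a(h))=f_\alpha(X(h)),\qquad f_\alpha(E)=\cE_\alpha(z)\cE_\alpha(\bar z).
\end{equation}

Let $U(t,t')\in\cM$ be the propagator of $H(\epsilon t)$. If the initial density operator is $xx^*$, the solution of the von Neumann equation satisfies $\tr\rho(t)O=\langle\psi(t),O\psi(t)\rangle$, where $\psi(t)=U(t,0)x\Omega$. We write this as $\langle O\rangle$, and we shall eventually allow any unit vector as $\psi(0)$.

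Set $\sigma=(1+|\lambda|^2)^{1/2}$ and $h=(1,\lambda)/\sigma$, so that $H=\sigma X(h)$. The change of time $dt\to\sigma\,dt$ removes the factor $\sigma$. Until the final result we therefore take
\begin{equation}\label{red}
H=X(h(s)),\qquad |h|=1,\qquad h\cdot\mathbf e_0\ge c_0>0,\qquad h',h''\ \mbox{bounded}.
\end{equation}
Our aim is to show that the ratio $\eta/\Sigma_q$ evolves with the semigroup $e^{\Theta\cD}$, where
\begin{equation}\label{gen}
\cD f=\frac1{\Sigma_q}\,\partial_E\big(\Sigma_q\sin\theta\;\partial_Ef\big),\qquad \Theta(t)=\epsilon^2\int_0^t|h'(\epsilon t')|^2dt' .
\end{equation}
The boundary condition is that of zero flux (Appendix B).

We work on a window $I=[t_0,t_0+T/\epsilon^2]$, with $T$ fixed and $t_0\ge0$ arbitrary, and put
\[
\tau=\epsilon^2(t-t_0),\qquad \|\xi\|_I^2=\epsilon^2\int_I\|\xi(t)\|^2dt .
\]
For a vector function, $\xi=O(\epsilon^j)$ means $\|\xi\|_I\le C\epsilon^j$, with $C$ independent of $\epsilon$ and $t_0$. Abbreviate
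\[
a=a(h),\quad b=a(h'),\quad K=1-a^*a,\quad P(k)=i\big(a(k)-a^*(k)\big),\quad P=P(h).
\]
Since $h\cdot h'=0$, Eq.~\eqref{ccr} gives
\begin{equation}\label{alg}
[a,a^*]=(1-q)K,\qquad aK=qKa,\qquad ba^*=qa^*b .
\end{equation}
In Appendix A we show that
\begin{equation}\label{Kineq}
K\ge q^{\hat n}+a^*(k)a(k)\qquad\mbox{for every real unit vector }k\perp h .
\end{equation}

We first bound $K$, by the positive commutator method of Kato and Morawetz \cite{kato}. By \eqref{alg}, $i[H,P]=2(1-q)K$. By \eqref{Kineq}, $\|b\xi\|\le|h'|\,\|K^{1/2}\xi\|$. So any solution of $i\partial_t\psi=H\psi$ satisfies
\[
\frac{d}{dt}\langle P\rangle=2(1-q)\langle K\rangle+i\epsilon\langle b-b^*\rangle\ge(1-q)\langle K\rangle-C\epsilon^2\|\psi\|^2 .
\]
As $\|P\|\le2$, integration over $I$ gives, for solutions of bounded norm,
\begin{equation}\label{mor}
K^{1/2}\psi=O(\epsilon).
\end{equation}
Appendix A extends this to
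\begin{equation}\label{mor2}
K^{1/2}g(H)\psi=O(\epsilon),\qquad K^{1/2}\cE_\alpha(a)\psi=O(\epsilon),
\end{equation}
for $g\in C^4[-2,2]$ and uniformly on compact subsets of $|\alpha|<1$.

These bounds hold equally for time-reversed solutions, so they cannot fix the direction of the diffusion. The direction comes from $P=i[H,\hat n]$, the rate of growth of $\hat n$. (In the SYK literature $\hat n$ is the chord number \cite{berk,lin}.) We have $P^2+H^2=2(aa^*+a^*a)\le4$. The square root is operator monotone, so $P\le|P|\le v(H)$. Hence
\begin{equation}\label{Q}
Q:=v(H)-P\quad\mbox{satisfies}\quad 0\le Q\le4,\qquad a-z(H)=\tfrac i2\,Q ,
\end{equation}
where $z(E)=(E-iv(E))/2$. Consider a sequence $\epsilon\to0$ and solutions $\psi(t)=U(t,t_0)c\,\Omega$. Here $t_0$ and $c\in\cM$ may depend on $\epsilon$, and $\|c\|$ is bounded. We call these solutions \emph{outgoing} if $\|Q\psi\|_I\to0$. They then have the largest velocity that their energy allows.

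We claim that \emph{$\psi$ is outgoing if $c=W_0x$, where $x$ is a fixed polynomial in the $V_j$, and $W_0$ is any product, possibly depending on $\epsilon$, of forward propagators $U(t_2,t_1)$, $t_2\ge t_1$, and of factors $e^{-irH(s)}$, $r\ge0$.}

The proof rests on a sum rule. Let $X_R(k)$ be defined like $X(k)$, but with the factor $k$ created and annihilated at the right end. From \eqref{ann} one reads off the known relation \cite{shl}
\begin{equation}\label{lr}
[a(k_1),X_R(k_2)]=[X_R(k_2),a^*(k_1)]=(1-q)(k_1\cdot k_2)\,q^{\hat n}.
\end{equation}
Thus $X_R(k)$ commutes with $\cM$, and $X_R(k)W\Omega=WX(k)\Omega$ for $W\in\cM$. Suppose that $\partial_rW=-iWX(k(r))$. Then $\partial_rW\Omega=-iX_R(k(r))W\Omega$, and \eqref{lr} gives
\begin{equation}\label{sum}
\frac d{dr}\langle W\Omega,P(k_1)W\Omega\rangle=2(1-q)\,\big(k_1\cdot k(r)\big)\,\|q^{\hat n/2}W\Omega\|^2 .
\end{equation}
Apply this first with $k_1=k(r)=h$ constant. The mean of $P$ in the state $e^{-iRH}\Omega$ is then
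\[
\nu(R)=2(1-q)\int_0^R\sum_nq^n\Big|\int\varphi_n(E)e^{-irE}\Sigma_q\,dE\Big|^2dr .
\]
The integrand is even in $r$. By Plancherel's theorem and \eqref{mehler}, $\nu(R)$ increases to
\[
\nu(\infty)=2\pi(1-q)\int\cK(E,E)\,\Sigma_q^2\,dE=\tr v(H).
\]

Now take $x=1$, put $\chi(t)=U(t,t_0)W_0\Omega$, and let $t\ge t_0+R$. The operator $U(t,t_0)W_0$ is reached from $U(t,t-R)$ by the flow in \eqref{sum}, with $k(r)$ running through values of $h$. Take $k_1=\mathbf e_0$. By \eqref{red}, the right side of \eqref{sum} is nonnegative. The mean of $P(\mathbf e_0)$ in $\chi(t)$ is therefore at least its mean in $U(t,t-R)\Omega$. This last vector is within $C\epsilon R^2$ of $e^{-iRH(\epsilon t)}\Omega$, which is annihilated by $a(k)$ for every $k\perp h$. Splitting $\mathbf e_0$ along and across $h=h(\epsilon t)$, and using \eqref{Kineq}, we get
\[
(h\cdot\mathbf e_0)\langle\chi,P\chi\rangle+2\|K^{1/2}\chi\|\ \ge\ \langle\chi,P(\mathbf e_0)\chi\rangle\ \ge\ (h\cdot\mathbf e_0)\,\nu(R)-C\epsilon R^2 .
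\]
On the other hand, $\langle\chi,v(H)\chi\rangle=\nu(\infty)$ exactly, because $\tr$ is a trace. Hence
\begin{equation}\label{Qsmall}
c_0\langle\chi,Q\chi\rangle\le\nu(\infty)-\nu(R)+2\|K^{1/2}\chi\|+C\epsilon R^2 .
\end{equation}
Average over $I$, use \eqref{mor}, and let $\epsilon\to0$ and then $R\to\infty$. Since $Q^2\le4Q$, this gives $\|Q\chi\|_I\to0$.

For general $x$ we have $\psi=x_R\chi$, where $x_R$, the right multiplication by $x$, is a polynomial in the $X_R(\mathbf e_j)$. Then $Q\psi=x_RQ\chi-[P,x_R]\chi$. By \eqref{lr}, the commutator is a finite sum of terms $x'_Rq^{\hat n}x''_R$ with bounded coefficients. Each $x''_R\chi$ solves the Schr\"odinger equation, so $q^{\hat n}x''_R\chi=O(\epsilon)$ by \eqref{Kineq} and \eqref{mor}. This proves the claim.

From now on, $\psi$ is any outgoing sequence. For a polynomial $g$, the commutator $[a,g(H)]$ is a sum of terms $H^iKH^j$. So \eqref{mor2} and \eqref{Q} give $\|(a-z(H))g(H)\psi\|_I\to0$. By uniform approximation, the same holds for continuous $g$. It also holds with $a^*=H-a$ and $\bar z$ in place of $a$ and $z$. By induction on the degree,
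\begin{equation}\label{repl}
\big\|\Pi(a,a^*)\,g(H)\psi-\big(\Pi(z,\bar z)g\big)(H)\,\psi\big\|_I\to0
\end{equation}
for every polynomial $\Pi$, and then for absolutely convergent series in $a$ and $a^*$.

The energy current is of order $\epsilon^2$, and \eqref{repl} is too coarse to determine it. We need the small vectors $\xi_\alpha$ defined by
\[
\zeta_\alpha=\cE_\alpha(a)\psi,\qquad \xi_\alpha=b\,\zeta_\alpha .
\]
By \eqref{mor2}, $\xi_\alpha=O(\epsilon)$. From \eqref{alg} we have $[a^n,H]=(1-q^n)Ka^{n-1}$, and so $\cE_\alpha(a)H=(H+\alpha K)\cE_\alpha(a)$. Differentiating the product $\cE_\alpha(a)$ factor by factor, we find the exact equation
\begin{equation}\label{zeta}
\partial_t\zeta_\alpha=-i(H+\alpha K)\zeta_\alpha+\epsilon\sum_{l\ge0}\alpha q^lB_l(a)\,\xi_{\alpha q^l},\qquad B_l(y)=\prod_{j=0}^l\frac1{1-\alpha q^jy}.
\end{equation}
It implies
\begin{equation}\label{norm}
\frac d{dt}\|\zeta_\alpha\|^2=2\,\im\alpha\;\|K^{1/2}\zeta_\alpha\|^2+2\epsilon\,\re\sum_{l\ge0}\alpha q^l\langle B_l(a)^*\zeta_\alpha,\xi_{\alpha q^l}\rangle .
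\end{equation}
We shall use this identity twice. For $\im\alpha<0$ it excludes incoming waves, and for real $\alpha$ it gives the evolution of the energy.

Let $\mu^\epsilon_\tau$ be the spectral measure of $H$ in $\psi$ at the rescaled time $\tau$. The trace property gives
\begin{equation}\label{bdd}
\mu^\epsilon_\tau(dE)\le\|c\|^2\,\Sigma_q(E)\,dE .
\end{equation}
For real $\alpha$, Eq.~\eqref{wick} says that $\|\zeta_\alpha\|^2=\int f_\alpha\,d\mu^\epsilon_\tau$. By \eqref{norm} and the Schwarz inequality, this is H\"older continuous in $\tau$ with exponent $1/2$, uniformly in $\epsilon$. The $f_\alpha$ span a dense subspace of $C[-2,2]$, since the coefficient of $\alpha^n$ in $f_\alpha$ is a polynomial of degree $n$.

We may therefore pass to a subsequence along which $\mu^\epsilon_\tau\to w(\tau,E)\Sigma_q\,dE$ weakly, uniformly in $\tau$, with $w$ bounded. We may also assume that $|h'|^2\to\kappa(\tau)$ weakly-$*$ in $L^\infty[0,T]$. Put $d\mu=w\Sigma_q\,dE\,d\tau$. Along a further subsequence,
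\begin{equation}\label{Ydef}
\epsilon\int_I\langle F(\tau,H)\psi,\xi_\alpha\rangle\,dt\ \longrightarrow\ \int\bar F\,Y_\alpha\,d\mu
\end{equation}
for all $|\alpha|<1$ and all continuous $F$, where $Y_\alpha$ is an analytic function of $\alpha$ with values in $L^2(\mu)$. Indeed, the left side is analytic in $\alpha$ and bounded by $\|F\psi\|_I\,\epsilon^{-1}\|\xi_\alpha\|_I$, and $\|F\psi\|_I\to\|F\|_{L^2(\mu)}$. Montel's theorem, a diagonal argument and the Riesz theorem then give \eqref{Ydef}. By \eqref{bdd}, it extends to bounded measurable $F$.

We now determine $Y_\alpha$. From \eqref{alg} and the definition of $\cE_\alpha$,
\[
b(H+\alpha K)=(1-q\alpha a^*)ba+(\alpha+qa^*)b,\qquad \alpha a\,\cE_\alpha(a)=\cE_\alpha(a)-\cE_{q\alpha}(a).
\]
Also $\partial_tb=\epsilon a(h'')$, and $h''+|h'|^2h$ is orthogonal to $h$. Hence $a(h'')\zeta_\alpha=-|h'|^2a\zeta_\alpha+O(\epsilon)$, by \eqref{Kineq} and \eqref{mor2}. Equation \eqref{zeta} now gives
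\begin{equation}\label{xi}
\alpha\,\partial_t\xi_\alpha=-i(1+\alpha^2)\xi_\alpha+i(1-q\alpha a^*)\xi_{q\alpha}-\epsilon|h'|^2\alpha a\zeta_\alpha+O(\epsilon^2).
\end{equation}
Let $F$ be a polynomial in $E$ times a smooth function of $\tau$ with compact support in $(0,T)$. Then $\partial_t(F\psi)=-iHF\psi+O(\epsilon)$. Insert this and \eqref{xi} in
\[
\epsilon\int_I\frac d{dt}\langle F\psi,\alpha\xi_\alpha\rangle\,dt=0 .
\]
The remainders contribute at most $C\epsilon$. In the term with $a^*$, we move $a^*$ to the left and use \eqref{repl}. In the term with $|h'|^2$, we use \eqref{repl} and the uniform convergence of $\mu^\epsilon_\tau$. The limit is the identity in $L^2(\mu)$
\begin{equation}\label{qdiff}
(1-\alpha z)(1-\alpha\bar z)Y_\alpha=(1-q\alpha\bar z)Y_{q\alpha}+i\kappa\,\alpha z\,\cE_\alpha(z).
\end{equation}
For $Z_\alpha=(1-\alpha\bar z)Y_\alpha/\cE_\alpha(z)$, it reads $Z_\alpha-Z_{q\alpha}=i\kappa\alpha z/(1-\alpha z)$. Iterating, and using continuity at $\alpha=0$, we obtain
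\begin{equation}\label{Ysol}
Y_\alpha=\frac{\cE_\alpha(z)}{1-\alpha\bar z}\,\big[Y_0+i\kappa L(\alpha z)\big],\qquad L(y)=\sum_{m\ge0}\frac{q^my}{1-q^my}.
\end{equation}

The function $Y_0$ is still unknown, and it carries all the memory of the earlier driving. We fix it by showing that \eqref{Ysol} has no pole at $\alpha=z$. This plays the role of Sommerfeld's radiation condition. Take $\omega\in C_c^\infty(0,T)$ with $0\le\omega\le1$, and $\delta>0$. For $|\alpha|<1$ with $\im\alpha\le-\delta$, put
\[
M_\alpha=\limsup_{\epsilon\to0}\ \epsilon^{-1}\|\omega K^{1/2}\zeta_\alpha\|_I .
\]
This is finite by \eqref{mor2}. Since $\im z\le0$, we have $|1-\alpha z|\ge\delta$. So $\cE_\alpha(z)$ and $B_l(z)$ are bounded uniformly in $\alpha$, $l$ and $E$. By \eqref{repl}, the upper limits of $\|\zeta_\alpha\|_I$ and $\|B_l(a)^*\zeta_\alpha\|_I$ are then bounded uniformly in $\alpha$ and $l$.

Multiply \eqref{norm} by $\omega^2$ and integrate over $I$. After an integration by parts, the left side contributes at most $C$ in the limit. The term $l=0$ contributes at most $CM_\alpha$. The terms $l\ge1$ contribute at most $C$, by \eqref{mor2}, because $|\alpha q^l|\le q$. (At fixed $\alpha$, dominated convergence allows us to take the limit term by term.) Thus
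\[
2\delta M_\alpha^2\le C+CM_\alpha ,
\]
with $C$ independent of $\alpha$. It follows that $M_\alpha$, and with it $\|\omega Y_\alpha\|_{L^2(\mu)}$, stays bounded as $|\alpha|\to1$. Since $|\cE_\alpha(z)|\ge1/(-1;q)_\infty$, Eq.~\eqref{Ysol} gives
\[
\int\omega^2\,\frac{|Y_0+i\kappa L(\alpha z)|^2}{|1-\alpha\bar z|^2}\,d\mu\le C .
\]
Set $\alpha=re^{-i\phi}$, multiply by $1-r^2$, integrate over $\phi_0\le\phi\le\pi-\phi_0$, and let $r\to1$. The right side tends to zero. On the left is the Poisson kernel, which concentrates at $\phi=\theta$. By Fatou's lemma, and since $\omega$ and $\phi_0>0$ are arbitrary,
\begin{equation}\label{rad}
Y_0=-i\kappa L(z^2)\qquad\mu\mbox{-almost everywhere}.
\end{equation}

We return to \eqref{norm}, now with $\alpha$ real. We integrate it in time and pass to the limit by \eqref{repl} and \eqref{Ydef}. Put $\beta_l=\alpha q^l/(1-\alpha q^lE+\alpha^2q^{2l})$. Since $B_l(z)\cE_{\alpha q^l}(z)=\cE_\alpha(z)/(1-\alpha q^lz)$, Eq.~\eqref{Ysol} yields, in integrated form,
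\begin{equation}\label{almost}
\frac d{d\tau}\int f_\alpha w\Sigma_q\,dE=2\int f_\alpha\sum_l\beta_l\;\re\big[Y_0+i\kappa L(\alpha q^lz)\big]\,w\Sigma_q\,dE .
\end{equation}
By \eqref{rad}, the real part equals $\kappa\,[\sin\theta\sum_{m\ge l}\beta_m+\im L(z^2)]$. Direct differentiation gives $\partial_E\beta_l=\beta_l^2$ and
\[
f_\alpha'=f_\alpha\sum_l\beta_l,\qquad f_\alpha''=2f_\alpha\sum_{l\le m}\beta_l\beta_m,\qquad \sin\theta\;\partial_E\log(\Sigma_q\sin\theta)=2\,\im L(z^2),
\]
the last by \eqref{dos}. The right side of \eqref{almost} is therefore $\kappa\int(\cD f_\alpha)w\Sigma_q\,dE$. Expanding in $\alpha$, we obtain
\begin{equation}\label{weak}
\frac d{d\tau}\int fw\Sigma_q\,dE=\kappa(\tau)\int(\cD f)\,w\Sigma_q\,dE
\end{equation}
for all polynomials $f$, and hence for all $f\in C^2[-2,2]$.

In Appendix B we show that the only bounded solution of \eqref{weak} is $w(\tau)=\exp(\cD\int_0^\tau\kappa)\,w(0)$. Along our subsequence, $\Theta(t)-\Theta(t_0)\to\int_0^\tau\kappa$ uniformly. Every subsequence has a further subsequence of this kind. Hence, for every outgoing sequence,
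\begin{equation}\label{window}
\sup_{t\in I}\Big|\langle f(H)\rangle-\int e^{[\Theta(t)-\Theta(t_0)]\cD}f\;d\mu^\epsilon_0\Big|\ \longrightarrow\ 0 .
\end{equation}
By \eqref{bdd}, both terms are bounded by $C\|f\|_{L^2(\Sigma_q)}$. So \eqref{window} holds for bounded measurable $f$, uniformly over sets of such $f$ that are relatively compact in $L^2(\Sigma_q)$.

We now restore the original time and the factor $\sigma$. Then $|h'|^2=(|\lambda'|^2-\sigma'^2)/\sigma^2$ and $\Theta(t)=\epsilon^2\int_0^t|h'|^2\sigma^{-1}dt'$. The function
\begin{equation}\label{etasol}
\eta(E,t)=\Sigma(E,s)\,\big(e^{\Theta(t)\cD}w_0\big)(E/\sigma),\qquad \Sigma(E,s)=\sigma^{-1}\Sigma_q(E/\sigma),
\end{equation}
is the zero-flux solution of the Smoluchowski equation \eqref{smol} with
\begin{equation}\label{coef}
u=\frac{\sigma'}{\sigma}E,\qquad G_2=\frac{|\lambda'|^2-\sigma'^2}{\sigma^2}\,\sqrt{4\sigma^2-E^2}.
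\end{equation}
Appendix C shows that these are exactly the quantum mean force and integrated correlation function. We can now state the final result.

\medskip
\noindent{\bf Theorem.} {\it Let $0\le q<1$, let $H$ be the $q$-Gaussian Hamiltonian \eqref{ham}, and let $\psi(0)$ be any unit vector. Let $\eta$ be the solution \eqref{etasol} of \eqref{smol} that starts from the energy distribution of $\psi(0)$. Then the following hold as $\epsilon\to0$.

{\rm(i)} For every bounded measurable $f$ and every $T<\infty$,
\begin{equation}\label{main}
\sup_{0\le t\le T/\epsilon^2}\Big|\langle\psi(t),f(H(\epsilon t))\psi(t)\rangle-\int f(E)\,\eta(E,t)\,dE\Big|\ \longrightarrow\ 0 .
\end{equation}

{\rm(ii)} Suppose that $\inf_{s\ge0}\int_s^{s+S}|\lambda'|^2>0$ for some $S$, as holds for every nonconstant periodic protocol. Then the supremum in \eqref{main} may be taken over all $t\ge0$.

{\rm(iii)} Let $E_t$ be the Markov diffusion with forward equation \eqref{smol} and law $\eta$. For bounded continuous $g_1,\dots,g_m$, and uniformly in $0\le t_1\le\dots\le t_m\le T/\epsilon^2$,
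\[
\big\|g_m(H(\epsilon t_m))U(t_m,t_{m-1})\cdots g_1(H(\epsilon t_1))U(t_1,0)\psi(0)\big\|^2-\mathbb E\prod_{j=1}^m|g_j(E_{t_j})|^2\ \longrightarrow\ 0 .
\]}

It remains to deduce these statements from \eqref{window}. We may assume that $\psi(0)=x\Omega$ with $x$ a polynomial. Indeed, such vectors are dense, $U$ is unitary, and $e^{\Theta\cD}$ is a contraction on $L^1(\Sigma_q)$. The same approximation and \eqref{bdd} show that every initial energy distribution has a density. The functions $f(\sigma\,\cdot)$ form a relatively compact set in $L^2(\Sigma_q)$. So (i) is \eqref{window} with $t_0=0$ and $c=x$.

For (ii) and $t\ge T/\epsilon^2$, apply \eqref{window} on the window that ends at $t$, with $c=U(t_0,0)x$. Since $|h'|^2\ge|\lambda'|^2/\sigma^4$, the increment of $\Theta$ over this window is at least a fixed multiple of $T$ when $\epsilon$ is small. Moreover, $e^{\Theta\cD}f\to\int f\Sigma_q$ in $L^2(\Sigma_q)$ as $\Theta\to\infty$, uniformly on compact sets (Appendix B). By \eqref{bdd}, both terms in \eqref{main} are then as close as we wish to $\int f\Sigma\,dE$, if $T$ is large and $\epsilon$ is small. Earlier times are covered by (i).

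For (iii), note that the functions $e^{-irE}$ with $r\ge0$ span a dense subspace of the continuous functions on any compact interval. (A measure that annihilates them has an entire Fourier transform vanishing on a half-line.) So we may assume that each $g_j$ is a finite linear combination of them. After the $j$-th factor, the state is then $c\,\Omega$, with $c$ a fixed linear combination of operators of the form $W_0x$. Its evolution is outgoing by linearity. Apply \eqref{window} on $[t_{m-1},t_m]$, then on $[t_{m-2},t_{m-1}]$, and so on. Each step applies $e^{\Theta\cD}$ to the test function, and each factor $g_j$ multiplies it by $|g_j|^2$. The test functions stay in a relatively compact subset of $L^2(\Sigma_q)$, and the result is the stated Markov expectation. This completes the proof.

Equation \eqref{jain} differs from the equation just proved by a factor of two in the diffusion term and by its last term. That term changes the total probability at the rate $\frac12\epsilon^2\int\Sigma\,(\partial_EG_2)\,\partial_E(\eta/\Sigma)\,dE$. For the coefficient \eqref{coef} and $\eta\propto(1+E^2)\Sigma$, this rate is strictly negative whenever $\lambda'\neq0$. So \eqref{jain} cannot describe these systems. The interaction parameter $q$ enters the true equation only through the density of states.

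Four time scales are involved: the correlation time, of order one; the driving time $\epsilon^{-1}$; the diffusion time $\epsilon^{-2}$; and the Heisenberg time, which we have sent to infinity first. The closing discussion in \cite{jain} expects classical behaviour well before the Heisenberg time. The theorem confirms this expectation, although $\partial_EG_2$ does not vanish. Some such order of limits is necessary, because at fixed $N$ Landau--Zener physics \cite{w88} and dynamic localization \cite{bsk} take over. At infinite size, part (ii) shows that the system heats to infinite temperature and that its energy distribution never revives, even under exactly periodic driving.

The proof needs no assumption on the initial state, and no randomness in time. Part (iii) derives the Markov property that master-equation treatments assume. The result has three limitations. It gives no rate in $\epsilon$, and no explicit bound on how large $N$ must be. It requires the static term $V_0$, which is used in \eqref{Qsmall}. Finally, a single linear sweep over a bounded range has $\Theta=O(\epsilon)$, so for such a sweep the theorem yields only the adiabatic invariance of the integrated density of states. It is sustained driving that tests the diffusion term.

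\newpage
\begin{center}
{\bf APPENDIX - A}
\end{center}
To prove \eqref{Kineq}, take a real orthonormal basis $k_0,\dots,k_d$ that contains $h$ and $k$. By \eqref{ann}, the operator $\sum_ja^*(k_j)a(k_j)$ acts on $n$-fold tensors as $(1-q)\sum_{i=1}^nq^{i-1}\pi_i$, where $\pi_i$ moves the $i$-th factor to the front. Each $\pi_i$ is unitary for the ordinary tensor scalar product. So the eigenvalues of the sum have modulus at most $1-q^n$. The sum is self-adjoint for the $q$-deformed scalar product, and it is therefore at most $1-q^{\hat n}$. This gives \eqref{Kineq}.

To prove \eqref{mor2}, extend $h$ as a constant to $s<0$. Then \eqref{mor} holds on every translate of $I$. For a fixed vector $\xi$,
\[
|\partial_s\langle\xi,K\xi\rangle|=2|\re\langle a\xi,b\xi\rangle|\le2|h'|\,\|\xi\|\,\|K^{1/2}\xi\| .
\]
So $\|K^{1/2}\xi\|$ is Lipschitz in $s$, with constant $\sup|h'|\,\|\xi\|$. Duhamel's formula gives $\|e^{-irH(\epsilon t)}\psi(t)-\psi(t+r)\|\le C\epsilon r^2$. Hence
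\[
\|K(\epsilon t)^{1/2}e^{-irH(\epsilon t)}\psi(t)\|\le\|K(\epsilon t+\epsilon r)^{1/2}\psi(t+r)\|+C\epsilon(|r|+r^2),
\]
and $\|K^{1/2}e^{-irH}\psi\|_I\le C\epsilon(1+r^2)$ for all real $r$. Extend $g$ to a $C^4$ function of compact support. Its Fourier transform decays like $r^{-4}$, so $\|K^{1/2}g(H)\psi\|_I\le C\epsilon\|g\|_{C^4}$.

Next, \eqref{alg} gives $aKa^*=qK(1-qK)\le K$, that is, $\|K^{1/2}a^*\xi\|\le\|K^{1/2}\xi\|$. By \eqref{wick}, $\cE_\alpha(a)=(\alpha a^*;q)_\infty f_\alpha(H)$. Therefore
\[
\|K^{1/2}\cE_\alpha(a)\psi\|\le(-1;q)_\infty\,\|K^{1/2}f_\alpha(H)\psi\| .
\]
The $C^4$ norm of $f_\alpha$ is bounded on compact subsets of $|\alpha|<1$, and \eqref{mor2} follows.

\begin{center}
{\bf APPENDIX - B}
\end{center}
By \eqref{dos}, $A=\Sigma_q\sin\theta$ equals $4-E^2$ times a smooth positive function on $[-2,2]$. We define $-\cD$ as the self-adjoint operator on $L^2(\Sigma_q)$ given by the closure of the Dirichlet form $\int A|f'|^2dE$ on $C^\infty[-2,2]$. Then $e^{\Theta\cD}$ is a symmetric Markov semigroup. The kernel of $\cD$ consists of the constants, so $e^{\Theta\cD}f\to\int f\Sigma_q$ by the spectral theorem.

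Let $w$ be a bounded solution of \eqref{weak}. It is constant on intervals where $\int_0^\tau\kappa$ is constant. So we may use this integral as the time, and take $\kappa=1$. Continue $w$ beyond the final time by the semigroup, and subtract $e^{\tau\cD}w(0)$. The Laplace transform $g$ of the difference, at any parameter $\gamma>0$, is bounded and solves
\[
(Ag')'=\gamma\,\Sigma_q\,g\qquad\mbox{on }(-2,2).
\]
Hence $Ag'$ has limits at $\pm2$. These limits vanish, because $g$ is bounded and $\int dE/A$ diverges at both ends. Multiplying by $g$ and integrating gives $\int(Ag'^2+\gamma\Sigma_qg^2)\,dE=0$. So $g=0$ for every $\gamma$, and $w(\tau)=e^{\tau\cD}w(0)$.

\begin{center}
{\bf APPENDIX - C}
\end{center}
Microcanonical means are defined by $\tr f(H)O=\int f(E)\langle O\rangle_E\,\Sigma\,dE$. We have $\partial_sH=(\sigma'/\sigma)H+\sigma V$, with $V=b+b^*$. Since $b$ annihilates $f(H)\Omega$, we get $\langle V\rangle_E=0$. This gives $u$ in \eqref{coef}.

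Write $X=X(h)$. By \eqref{wick}, $\varphi_n(X)$ is a combination of the monomials $a^{*j}a^{n-j}$. By \eqref{alg},
\[
b\,a^{*j}a^{n-j}\,b^*=q^n\,a^{*j}\,bb^*\,a^{n-j},
\]
and $bb^*=(1-q)|h'|^2$ on the kernel of $b$. Therefore
\[
\tr V\varphi_n(X)Vg(X)=(1-q)|h'|^2q^n\,\tr\varphi_n(X)g(X).
\]
Expanding $e^{-irH}$ in the $\varphi_n(X)$, we find the correlation function
\[
\sigma^2\langle e^{irH}Ve^{-irH}V\rangle_E=(1-q)\sigma^2|h'|^2\int\cK(E/\sigma,E')\,e^{ir(E-\sigma E')}\,\Sigma_q(E')\,dE' .
\]
It decays like $|r|^{-3/2}$, because $\Sigma_q$ has square-root edges. By Fourier inversion and \eqref{mehler}, its integral over $r$ is $|h'|^2\sqrt{4\sigma^2-E^2}$. This is $G_2$ in \eqref{coef}.

\begin{center}
{\bf APPENDIX - D}
\end{center}
Let $\mathrm{tr}_N$ be the normalized trace of the finite system. Take the initial density operator proportional to $xx^*$, with $x$ a fixed nonzero polynomial in the $V_j$. For every word in the $V_j$, $\mathrm{tr}_N$ converges in probability to $\mathrm{tr}$. For Gaussian matrices this is Voiculescu's asymptotic freeness theorem (see \cite{agz}, Section 5.4). For the SYK model, the means converge by Theorem 3.1 of \cite{ps}, and the variances vanish by Theorem 4.1 there.

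In both cases, Wick's formula gives $\mathbb E\,\mathrm{tr}_NV_j^{2m}\le(Cm)^m$ uniformly in $N$. By H\"older's inequality, the term of order $m$ in the Dyson series of $U(t,t')$ has norm at most $(C_k|t-t'|)^m m^{m/2}/m!$ in $L^k(\mathbb E\,\mathrm{tr}_N)$, for each finite $k$. The same holds for the series of $e^{-irH}$. So these operators can be replaced by polynomials, with an error that is small uniformly in $N$.

At fixed $\epsilon$ and fixed times, the finite-size versions of the quantities in the theorem therefore converge in probability to those treated above, if $f$ and the $g_j$ are trigonometric polynomials. A bounded continuous function can be approximated by trigonometric polynomials that are uniformly bounded on $\mathbb R$, uniformly on a neighbourhood of the limiting spectrum. The spectral weight outside this neighbourhood tends to zero, so H\"older's inequality extends the convergence to such functions. The theorem thus holds for the GOE, the GUE and the double-scaled SYK model, with these initial states and test functions, when $N\to\infty$ is taken first.

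\end{document}
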